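\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\dist}{dist}
\newcommand{\cR}{\mathcal R}
\newcommand{\hR}{\widehat{\mathcal R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\gen}{\mathfrak g}
\newcommand{\db}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title{Sharp asymptotics of matrix valued orthogonal polynomials for hexagon tilings with arbitrary periodic weightings}
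\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the strong asymptotics of the matrix valued orthogonal polynomials (MVOP) that govern doubly periodic lozenge tilings of a hexagon, for every period, all positive weights and every shape of the hexagon. We also determine the exact order of the error. In degree $N$ it is one of $N^{-1/2}e^{-cN}$, $N^{-1}$, $N^{-1/2}$ and $N^{-1/3}$. The order, and the constant $c$, are read off from a partition of the spectral curve into three colors. For the $3\times3$-periodic weights studied by Kuijlaars we compute the phase diagram, in which all four orders occur. For these weights and the regular hexagon, we replace his asymptotic formula by a series that converges to the MVOP in every degree, and we prove that the zeros of the determinant form two rings, as he observed numerically.
\end{abstract}

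\section{Introduction and statement of results}

Kuijlaars \cite{Kui24} obtained strong asymptotics for the MVOP of a regular hexagon with a special class of weights of period three. We remove the restrictions on the weights, the period and the hexagon, and we bound the error from both sides.

\subsection{Matrix valued orthogonal polynomials}

Fix $r\ge2$ and positive numbers $a_{jk},b_{jk}$, $1\le j,k\le r$. Let
\begin{equation}\label{W}
T_j(z)=\begin{pmatrix} a_{j1}&b_{j1}&&\\ &a_{j2}&\ddots&\\ &&\ddots&b_{j,r-1}\\ b_{jr}z&&&a_{jr}\end{pmatrix},
\qquad W(z)=T_1(z)\cdots T_r(z).
\end{equation}
Then $W(z)=W_0+zW_1$ with invertible triangular matrices $W_0,W_1$. Every doubly periodic weighting is $r\times r$-periodic for some $r$, so \eqref{W} describes all of them.

Fix rational numbers $B,C>0$. Throughout, $N$ is a positive integer such that $BN$ and $CN$ are integers. The MVOP of the hexagon with sides $rN$, $rBN$, $rCN$ is the monic $r\times r$ matrix polynomial $P_N$ of degree $N$ with
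\begin{equation}\label{ortho}
\oint_{\mathbb T}P_N(z)\frac{W(z)^{(B+C)N}}{z^{(1+C)N}}z^j\,dz=0,\qquad j=0,\dots,N-1,
\end{equation}
where $\mathbb T$ is the unit circle. It exists and is unique \cite{DK21}.

For period two the MVOP reduce to scalar polynomials, which were analyzed in \cite{Cha21,CDKL20,GK21}. The paper \cite{Kui24} deals with $r=3$ and the weights for which
\begin{equation}\label{special}
\det(\lambda I-W(z))=(\lambda-z-1)^3-27(1+\beta)\lambda z,\qquad \beta>0.
\end{equation}
We call these the \emph{special weights}. For $B=C=1$, \cite[Theorem 1.3]{Kui24} gives a formula
\begin{equation}\label{Kformula}
P_N(z)=L^N\left(A_N(z)+\cO\left(\frac{e^{-cN}}{1+|z|}\right)\right)G(z)^N
\end{equation}
away from $\mathbb T$, with an unspecified $c>0$. The sequel by van Horssen and Kuijlaars \cite{vHK26} studies the tilings under the same assumptions. It leaves other weights, other hexagons and the resulting transitions for future work. Bertola, Groot and Kuijlaars \cite{BGK23} proved the existence of the relevant critical measure in a genus one situation. Bobenko and Bobenko \cite{BB24} constructed limit shapes in the hexagon starting from ramified and unramified double covers of the spectral curve.

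\subsection{The spectral curve}\label{sec12}

The projective curve $\det(\lambda I-W(z))=0$ is a Harnack curve, possibly with nodes \cite{KO06,KOS06}. Let $\cR$ be its normalization and $\gen$ its genus. The real locus of $\cR$ consists of an unbounded oval $O_0$ and $\gen$ bounded ovals. It cuts $\cR$ into a planar domain $\cR_+$ and its mirror image.

Let $D_1$ be the divisor of zeros of $\lambda$, and let $D_2$ and $D_3$ be the divisors of zeros and of poles of $z$. Each has degree $r$, and they lie on three disjoint arcs of $O_0$. We call the points of $D_i$ the \emph{poles of color $i$}, with colors taken modulo $3$. We put
\[
m_1=B+C,\qquad m_2=1+C,\qquad m_3=1+B.
\]
A \emph{real component} is a bounded oval or one of the open arcs into which the poles cut $O_0$.

For $p=(z,\lambda)\in\cR$, let $e(p)$ be the eigenvector, $W(z)e(p)=\lambda e(p)$. We regard $e$ as a column of $r$ holomorphic sections, without common zero, of a real line bundle $\cL$ on $\cR$.

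\subsection{A partition into three colors}

\begin{definition}\label{defpart}
An \emph{admissible partition} consists of a continuous function $u:\cR\to[0,\infty]$ and a decomposition of $\{u>0\}$ into disjoint open sets $\Omega_1,\Omega_2,\Omega_3$, all invariant under complex conjugation, with the following properties.
\begin{enumerate}
\item[(a)] $\Omega_i$ contains the poles of color $i$, and $-\Delta u=\pi m_iD_i$ in $\Omega_i$, where $D_i$ is viewed as a sum of point masses.
\item[(b)] At each point of $\Sigma=\{u=0\}$ there are an integer $\nu\ge2$ and a local coordinate $\zeta$ such that $u=|\Re\zeta^{\nu/2}|$. Adjacent sectors among the $\nu$ sectors of $\{u>0\}$ have different colors.
\end{enumerate}
Points of $\Sigma$ with $\nu\ge3$ are \emph{vertices}, and the rest of $\Sigma$ consists of \emph{edges}. A \emph{triple point} is a vertex at which all three colors meet.
\end{definition}

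\begin{proposition}\label{proptypes}
Every admissible partition is of one of four types.
\begin{enumerate}
\item[\rm I.] There is no triple point. Exactly one real component $O_*$ meets all three colors.
\item[\rm II.] There are two triple points. They are complex conjugate and have $\nu=3$.
\item[\rm III.] There is one triple point. It is real and has $\nu=4$.
\item[\rm IV.] There is one triple point. It is real and has $\nu=6$.
\end{enumerate}
\end{proposition}

In type I we put
\begin{equation}\label{cdef}
c_i=2\sup_{O_*\cap\Omega_i}u,\qquad c=\min(c_1,c_2,c_3)\in(0,\infty).
\end{equation}
We call a partition \emph{split} if $u=|h|$ for a function $h$ on $\cR$ that is harmonic away from the poles. Adding a constant to $h$ may then give another partition, so a normalization is needed. A partition is \emph{normalized} if it is not split, or it has type IV, or it has type I and the minimum in \eqref{cdef} is attained twice.

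\begin{proposition}\label{propexist}
For all $W$, $B$ and $C$ there is exactly one normalized admissible partition.
\end{proposition}

All theorems below refer to this partition and to its type.

\subsection{Asymptotic formula and the order of the error}\label{sec14}

Let $\pi:\hR\to\cR$ be the double cover on which $u$ continues harmonically across $\Sigma$ to a single valued function $h$. A point $p\notin\Sigma$ has two preimages $p^\pm$, with $h(p^\pm)=\pm u(p)$. For a function $\Phi$ on $\hR$ we write $\Phi^\pm(p)=\Phi(p^\pm)$. The cover is ramified only in type II, and it is disconnected exactly in the split case. Let $g$ be the multivalued analytic function on $\hR$ with
\begin{equation}\label{gdef}
\Re g=h+\tfrac12\Re V,\qquad V=m_2\log z-m_1\log\lambda.
\end{equation}
In Definition \ref{defPhi} we introduce a column vector $\Phi_N=e^{Ng}\Psi_N$ of Baker--Akhiezer type on $\hR$. The factor $\Psi_N$ depends on $N$ only through the unimodular multipliers of $e^{Ng}$. It depends continuously on them and is bounded in $N$.

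Put $\Gamma=\overline\Omega_2\cap\overline\Omega_3$. The pair
\[
(g^*,\Psi_N^*)=\begin{cases}(g^-,\Psi_N^-)&\text{in }\Omega_1,\\ (g^+,-\Psi_N^+)&\text{in }\Omega_2,\\ (g^+,\Psi_N^+)&\text{in }\Omega_3\end{cases}
\]
continues analytically across $\Sigma\setminus\Gamma$. For $z\notin z(\Gamma)$ we define $r\times r$ matrices by
\begin{equation}\label{GAdef}
G(z)e(p)=e^{g^*(p)}e(p),\qquad A_N(z)e(p)=\Psi_N^*(p),\qquad L^{-1}=\lim_{z\to\infty}G(z)/z,
\end{equation}
where $p$ runs over the points above $z$. By Lemma \ref{lemeig}, $G$ and $A_N$ are analytic for any local choice of the branches of $g$, and $G$ is invertible. The product $A_NG^N$ is single valued. Near infinity we fix the branches once and for all, and then $A_N(\infty)=I$.

\begin{theorem}\label{thmmain}
Let $r$, the weights, $B$ and $C$ be arbitrary. With $c$ as in \eqref{cdef}, put
\begin{equation}\label{epsdef}
\eps_N=N^{-1/2}e^{-cN},\quad N^{-1},\quad N^{-1/2},\quad N^{-1/3}
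\end{equation}
in the types {\rm I, II, III, IV}, respectively. Write
\begin{equation}\label{main}
P_N(z)=L^N\big(A_N(z)+\cE_N(z)\big)G(z)^N.
\end{equation}
Then the following hold as $N\to\infty$.
\begin{enumerate}
\item[\rm(a)] For every compact $K\subset\overline{\mathbb C}\setminus z(\Gamma)$ there is $c_K>0$ such that, uniformly on $K$,
\[
\cE_N(z)=\cO\left(\frac{\eps_N+e^{-c_KN}}{1+|z|}\right).
\]
\item[\rm(b)] Let $K_\delta=\{|z|\le\delta\}\cup\{|z|\ge1/\delta\}$. For every small $\delta>0$ there is $M>0$ such that, for all large $N$,
\[
M^{-1}\eps_N\le\max_{K_\delta}\|\cE_N\|\le M\eps_N.
\]
\item[\rm(c)] Every point of $\Gamma$ that is not a triple point has a neighborhood in which, uniformly,
\[
L^{-N}P_N(z)e(p)=\cO\big(\eps_N|e^{Ng^+(p)}|\big)+\begin{cases}\Phi_N^+(p)-\Phi_N^-(p),&p\in\Omega_3,\\ -\Phi_N^+(p)-\Phi_N^-(p),&p\in\Omega_2.\end{cases}
\]
\end{enumerate}
\end{theorem}

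Formula \eqref{final} in the proof also covers the neighborhoods of the triple points. There it involves Airy functions in type II, the error function in type III, and the Painlev\'e II Riemann--Hilbert (RH) problem in type IV.

\begin{remark}
Part (b) shows that \eqref{main} has an exponentially small error if and only if the type is I, and that $c$ is then the best exponent. The lower bound cannot be avoided by choosing another $A_N$ that is periodic or almost periodic in $N$, since two almost periodic sequences whose difference tends to zero are equal. The parameters are fixed in the theorem. We do not claim uniformity as they approach a change of type.
\end{remark}

\subsection{The special weights: phase diagram and an exact formula}

Assume \eqref{special}. By \cite[Proposition 2.4]{Kui24}, $\cR$ is a torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with $\tau\in i\mathbb R^+$, whose coordinate $x$ has the following properties. Conjugation is $x\mapsto\bar x$. The divisors $D_3,D_1,D_2$ are three times the points $\frac16,\frac12,\frac56$. If the sheets are ordered by decreasing $|\lambda|$, the unit circles on the first two sheets form the line $\Re x=0$, and the one on the third sheet is $\Re x=\frac12$.

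We use Jacobi theta functions with $\theta_1(v+1)=-\theta_1(v)$, and put
\[
\vartheta(x)=\theta_1\big(\tfrac x2\,\big|\,\tfrac\tau2\big),\qquad H(x)=\log\left|\frac{\vartheta(x+1)}{\vartheta(x)}\right|,\qquad H_*(x)=H\big(x+\tfrac\tau2\big).
\]

\begin{theorem}\label{thmphase}
Assume \eqref{special}. The function
\[
F(x)=\tfrac32\left[m_3H_*(x-\tfrac16)-m_1H_*(x-\tfrac12)+m_2H_*(x-\tfrac56)\right]
\]
has one or three zeros in $[0,1)$, counted with multiplicity. The type is {\rm I} for three simple zeros, {\rm II} for one simple zero and no other, {\rm III} for a double zero, and {\rm IV} for a triple zero. If $B=C$, the type is {\rm I} exactly when
\begin{equation}\label{window}
\frac{H_*(1/3)}{H_*(0)}<\frac{B}{1+B}<\frac{H_*'(1/6)}{H_*'(1/2)}.
\end{equation}
It is {\rm III} for equality on the left, {\rm IV} for equality on the right, and {\rm II} otherwise. All four types occur. For $B=C=1$ the type is {\rm I}, $\Gamma=\{\Re x=0\}$, and
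\begin{equation}\label{cspecial}
c=6\big(H_*(0)-2H_*(\tfrac13)\big).
\end{equation}
\end{theorem}

For $B=C=1$, Theorem \ref{thmmain}(a) thus gives back \eqref{Kformula}, with $G$ and $L$ rescaled by reciprocal constants. In this case the asymptotic formula can be completed to an identity.

\begin{theorem}\label{thmseries}
Assume \eqref{special} and $B=C=1$. Let $\cK$ be the Cauchy operator of Section \ref{sec72}. For every $N\ge1$ the series
\[
\Phi=\sum_{n=0}^\infty\cK^n\Phi_N
\]
converges away from the lines $\Re x\in\frac16+\frac13\mathbb Z$. On compact sets avoiding these lines, $|\cK^n\Phi_N|\le Me^{-ncN}|e^{Ng}|$, with $c$ as in \eqref{cspecial} and $M$ independent of $n$ and $N$. The vector $L^{-N}P_N(z)e(p)$ is equal to
\[
\Phi^+-\Phi^-,\qquad\Phi^+,\qquad\Phi^-,\qquad-\Phi^+,\qquad-\Phi^+-\Phi^-
\]
in the five successive strips into which $\Re x=\frac16,\frac13,\frac23,\frac56$ cut $0<\Re x<1$.
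\end{theorem}

\subsection{Two rings of zeros of $\det P_N$}

Assume \eqref{special} and $B=C=1$. By \cite[Theorem 1.4]{Kui24}, the zeros of $\det P_N$ have a limiting distribution on $\mathbb T$. A plot in \cite[Section 1.4]{Kui24} suggests that they form two rings, and this is left unexplained there.

For $\theta\in(-\pi,\pi)$ and $j=1,2$, let $x_j(\theta)\in i\mathbb R$ be the point above $e^{i\theta}$ on sheet $j$. Put
\begin{equation}\label{tj}
\rho_j(\theta)=2\frac{\partial u}{\partial\log|z|}(x_j(\theta))>0,\qquad t_j(\theta)=\frac{3H(x_j(\theta)-\frac16)}{\rho_j(\theta)},
\end{equation}
with the derivative taken from $|z|>1$. The equilibrium measure of \cite{Kui24} is $\rho_j(\theta)\,d\theta/(6\pi)$ on sheet $j$.

\begin{theorem}\label{thmrings}
Assume \eqref{special} and $B=C=1$. Write the zeros of $\det P_N$ as $e^{i\theta-t/N}$.
\begin{enumerate}
\item[\rm(a)] There is $t_0$ such that, for large $N$, all $3N$ zeros satisfy $0<t<t_0$.
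\item[\rm(b)] The function $t_1-t_2$ has finitely many zeros. Let $J\subset(-\pi,\pi)$ be a compact interval containing none of them, and let $\epsilon>0$. For large $N$ there is no zero of $\det P_N$ in the gap
\[
\theta\in J,\qquad\min(t_1(\theta),t_2(\theta))+\epsilon\le t\le\max(t_1(\theta),t_2(\theta))-\epsilon.
\]
\item[\rm(c)] For $j=1,2$ and small $\epsilon$, the number of zeros with $\theta\in J$ on the side of the gap that contains $t_j$ is $\frac N{2\pi}\int_J\rho_j\,d\theta+\cO(1)$.
\end{enumerate}
\end{theorem}

So there is one ring for each of the two sheets that carry the equilibrium measure. Away from finitely many directions, the rings are separated by a gap of order $1/N$.

\subsection{Overview}

Section \ref{sec2} transfers the problem to $\cR$; see \cite{Ber23} for this point of view. In Section \ref{sec3} we obtain the partition as a harmonic map to a tree with three legs. Such maps and their quadratic differentials go back to \cite{GS92,Wol95}, and the inequalities \eqref{EL} are familiar from segregation problems \cite{CTV05}.

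Sections \ref{sec4}--\ref{sec6} are a version of the Deift--Zhou steepest descent method \cite{DKMVZ99}, with smooth cutoffs and a $\db$-equation as in \cite{MM06}. Steepest descent on an elliptic curve was developed in \cite{Ber22}, and a global parametrix on a double cover appears in \cite{Kui24}. The lower bounds hold because the first correction has a pole that cannot cancel. Section \ref{sec7} treats the special weights. A series of iterated Cauchy integrals for scalar polynomials of large degree is in \cite{MMS06}.

\section{Spectral curve and eigenvectors}\label{sec2}

Up to signs, the Kasteleyn matrix of the model is the block matrix with $T_1,\dots,T_r$ on the diagonal, $-I$ below it and $-\lambda I$ in the upper right corner. Taking the last block identifies its kernel with that of $\lambda I-W(z)$.

We use \cite[Theorem 1 and Section 2.2]{KO06}, which state the following. The curve is a Harnack curve of degree $r$ with $\binom{r-1}2$ compact ovals. Of these, $\gen$ are proper ovals and the others are isolated real nodes. For each vertex of the graph, the cofactors belonging to that vertex define a divisor with exactly one point on each compact oval, nodes included.

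Three facts follow. By the genus formula, the nodes are the only singular points of the projective curve. At a node all cofactors vanish, so the eigenspace of $W$ has dimension at least two. Each component of $e$ has exactly one zero, which is simple, on each bounded oval.

We call a real line bundle \emph{odd} on an oval if its real part over that oval is a M\"obius band. Then every real holomorphic section has an odd number of zeros there. Thus $\cL$ is odd on each bounded oval.

\begin{lemma}\label{lemeig}
For open $X\subset\overline{\mathbb C}$, the map $y\mapsto y(z)e(p)$ is a bijection from holomorphic row vectors on $X$ to holomorphic sections of $\cL$ on $z^{-1}(X)$. Its inverse is continuous for locally uniform convergence. Moreover $\deg\cL(-D_3)=\gen-1$.
\end{lemma}

\begin{proof}
Bijectivity is a local question at $z_0\in X$. At infinity we use $W(z)/z$ and the coordinate $1/z$. The spectral projections split $W(z)$ holomorphically into blocks, one for each eigenvalue $\lambda_0$ of $W(z_0)$.

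If $(z_0,\lambda_0)$ is a smooth point, the eigenspace is a line, since otherwise the determinant would vanish to second order. The block, of size $k$ say, is then holomorphically similar to a companion matrix, with eigenvector $(1,\lambda,\dots,\lambda^{k-1})^T$. By Weierstrass division, these functions form a basis of the local ring of the curve over the germs of functions of $z$.

At a node the two tangents are not real, so the block has size two. It equals $\lambda_0I+(z-z_0)\widetilde W(z)$, and the eigenvalues of $\widetilde W(z_0)$ are the two distinct slopes. So the block is holomorphically diagonalizable, with one eigenvector for each of the two points of $\cR$. This proves bijectivity.

Continuity follows from the open mapping theorem. For large $n$ we get $\dim H^0(\cL((n-1)D_3))=rn$, and the Riemann--Roch theorem gives the degree.
\end{proof}

\section{Proofs of Propositions \ref{proptypes} and \ref{propexist}}\label{sec3}

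Let $\mathcal Y$ be the set of $(u_1,u_2,u_3)\in[0,\infty)^3$ with at most one nonzero coordinate, with its path metric. It has three legs, and a \emph{line} is a union of two legs. A partition gives a map $U$ from the complement of the poles to $\mathcal Y$, where $u_i$ is $u$ on $\Omega_i$ and zero elsewhere. For $\{i,j,k\}=\{1,2,3\}$ put
\[
v_i=u_i-u_j-u_k,\qquad Q=(2\partial v_i)^2.
\]
The quadratic differential $Q$ does not depend on $i$.

For an admissible partition, $v_i$ is harmonic across the edges that border $\Omega_i$, and it equals $-|\Re\zeta|$ near the other edges. Hence, with $\sigma_i=\frac12m_iD_i$,
\begin{equation}\label{EL}
-\Delta v_i=2\pi(\sigma_i-\sigma_j-\sigma_k+\mu_i),\qquad\mu_i\ge0,
\end{equation}
where $\mu_i$ is carried by the edges between $\Omega_j$ and $\Omega_k$. Integrating, we see that $\mu_1,\mu_2,\mu_3$ have masses $r,rB,rC$. In particular, \emph{any two colors share an edge}. By the maximum principle, every component of $\{u>0\}$ contains a pole.

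\subsection{Existence of an admissible partition}

Choose disjoint discs $|\zeta|<1$ around the poles, with real coordinates $\zeta$. For $\delta<\frac14$, spread each point mass of $\sigma_i$ uniformly over the circle $|\zeta|=\delta$, and keep the name $\sigma_i$. On the Sobolev space $H^1(\cR;\mathcal Y)$ consider
\[
\mathcal I(U)=\frac12\sum_i\int|\nabla u_i|^2-2\pi\sum_i\int v_i\,d\sigma_i.
\]
The last sum equals $\sum_i\int u_i\,d(\sigma_i-\sigma_j-\sigma_k)$. These three signed measures belong to $H^{-1}$ and have negative total mass. By the Poincar\'e inequality $\mathcal I$ is coercive, so it has a minimizer. Reflecting the half of $\cR$ that contributes less, we may take the minimizer invariant under conjugation.

The first term of $\mathcal I$ equals $\frac12\int|\nabla v_i|^2$ for each $i$. Given a smooth $\varphi\ge0$, move $U(p)$ a distance $t\varphi(p)$ towards the infinite end of leg $i$. This adds $t\varphi$ to $v_i$ and lowers $v_j,v_k$ by at most $t\varphi$. Letting $t\downarrow0$ gives \eqref{EL}, with measures $\mu_i\ge0$ of masses $r,rB,rC$.

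Let $\bar v_i$ be the mean of $v_i$ for a fixed smooth metric. The Green's kernel of $\cR$ is $-\log\dist+\cO(1)$. So there is $M$, independent of $\delta$, such that $\|v_i-\bar v_i\|_{L^1}\le M$ and
\begin{equation}\label{lower}
\begin{aligned}
v_i&\ge\bar v_i-M&&\text{outside the discs $|\zeta|\le\tfrac12$ of colors $j$ and $k$},\\
v_i&\ge\bar v_i-M+\tfrac{m_i}2\log\tfrac1\delta&&\text{in the discs $|\zeta|<2\delta$ of color $i$}.
\end{aligned}
\end{equation}
Suppose that $\bar v_i>M$. Then $u_j=u_k=0$ outside the discs $|\zeta|\le\frac12$ of colors $j,k$. Also $u_k=0$ in the discs of color $j$, since otherwise replacing it by zero there would lower $\mathcal I$. Thus $v_i+v_j=0$ outside the discs $|\zeta|\le\frac12$ of color $k$. Adding the equations \eqref{EL} for $i$ and $j$ gives $\mu_i=0$ there. The same holds with $j$ and $k$ exchanged. So $\mu_i=0$, which is false.

Hence $\bar v_i\le M$ for every $i$. The functions $u_i=\max(v_i,0)$ are therefore bounded in $L^1$, and so the $\bar v_i$ are bounded from below too. By \eqref{lower} we can fix $\delta$ such that $v_i>0$ in the discs $|\zeta|<2\delta$ of color $i$. There $v_i+v_j=0$, so $\mu_i=0$. At a pole of color $i$ and multiplicity $n$ we now add $\frac12nm_i\log^+(\delta/|\zeta|)$ to $u_i$. Then \eqref{EL} holds with the original point masses, and $Q$ is meromorphic in the discs $|\zeta|<2\delta$, with double poles.

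Outside the discs $|\zeta|\le\delta$, the energy is stationary under composition of $U$ with compactly supported diffeomorphisms. This says that $\db Q=0$ weakly, so $Q$ is holomorphic there by Weyl's lemma. Since $|\nabla v_i|^2=|Q|$, the map $U$ is locally Lipschitz away from the poles. In $\Omega_i=\{u_i>0\}$ both $v_i$ and $v_j=-v_i$ are superharmonic away from the poles. This gives (a) of Definition \ref{defpart}.

Where $Q=d\zeta^2$, we have $2\partial v_i=\pm d\zeta$ almost everywhere. So $v_i$ is a function of $\Re\zeta$ with slopes $\pm1$, and it is concave by \eqref{EL}. If $u=0$ at $\zeta=0$, then $u=|\Re\zeta|$ nearby. The two sides have different colors, because $|\Re\zeta|$ is not concave.

At a point of $\Sigma$ where $Q$ has a zero of order $\nu-2$, choose $\zeta$ with $Q=(d\zeta^{\nu/2})^2$. Then $u$ is constant, hence zero, on the rays $\Re\zeta^{\nu/2}=0$. The previous paragraph, applied in each sector and along each ray, gives (b).

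\subsection{The four types}\label{sec32}

Consider any admissible partition, and let $n$ be the number of distinct poles. Then $Q$ is meromorphic with $n$ double poles, so it has $4\gen-4+2n$ zeros. Its order at a point of $\Sigma$ is $\nu-2$, and its zeros off $\Sigma$ have even order.

No edge runs along the real locus, since its two sides would have the same color. So at a real point of $\Sigma$ the real locus bisects two sectors, $\nu$ is even, and the coloring is symmetric. In particular all real zeros of $Q$ have even order.

A \emph{turning point} is a point of a real component at which the restriction of $U$ to that component is not locally injective. It is a zero of $Q$, because the normal derivative of $u$ vanishes on the real locus. Between turning points, $U$ moves along a geodesic of $\mathcal Y$. Each bounded oval has at least two turning points. Each of the $n-3$ arcs between poles of equal color has at least one. These $2\gen+n-3$ points account for all but two zeros of $Q$. So there are four possibilities.
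\begin{enumerate}
\item[I.] The two remaining zeros form a double zero that is one more turning point.
\item[II.] They are simple and complex conjugate. Then they are vertices with $\nu=3$, hence triple points.
\item[III.] They form a real double zero that is not a turning point. A real double zero off $\Sigma$ is a turning point, so this is a vertex. Its colors are $(i,j,k,j)$ with $i,j,k$ distinct.
\item[IV.] They raise the order of a turning point to four. Off $\Sigma$, the function $u$ would be monotone along the real locus at such a zero. So this is a vertex, with colors $(i,j,k,i,k,j)$ and $i,j,k$ distinct.
\end{enumerate}
Any other vertex is a turning point with colors $(i,j,i,j)$, and is not a triple point.

In types I, III and IV, let $O_*$ be the real component with the two extra zeros. All other real components, and all real components in type II, have the minimal number of turning points and are mapped into a line. For a path in a line, the number of turning points has the parity of that minimal number. So in type I, $U(O_*)$ is not contained in a line, and $O_*$ meets all colors. This proves Proposition \ref{proptypes}.

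Along a bounded oval, the continuation of $dh$ is a real form with half as many zeros as $Q$. It has three zeros on $O_*$ and two on any other oval. So a bounded oval has a connected preimage in $\hR$ if and only if it is $O_*$. If $O_*$ is an arc, then $h$ has a single valued branch on the planar domain $\cR_+$, which extends to $\cR$ by reflection. Thus \emph{the partition is split if and only if $O_*$ is an arc}.

\subsection{Separating curves and normalization}

In type I, for each color $i$ that is not the color of an endpoint of $O_*$, the maximum of $u$ on $O_*\cap\Omega_i$ is attained at a turning point $q_i$. These are all the turning points of $O_*$.

\begin{lemma}\label{lemcurves}
In type {\rm I}, $O_*$ is a bounded oval or an arc between poles of equal color. Through each $q_i$ there is a simple closed curve $\gamma_i\subset\Omega_i$ avoiding the poles, on which $u$ has a unique and nondegenerate minimum at $q_i$. Each component of $\cR\setminus\bigcup\gamma_i$ misses one color, and the two components that border $\gamma_i$ miss different colors.
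\end{lemma}

\begin{proof}
The point $q_i$ is a nondegenerate saddle of $u$, and $u$ increases in the normal direction. The component of $\{v_i>u(q_i)\}\cap\overline{\cR_+}$ in that direction contains a pole of color $i$, by reflection and the maximum principle. Inside this component, join $q_i$ through $\cR_+$ to a point of $O_0$ close to that pole, leaving and arriving orthogonally. This arc and its mirror image form $\gamma_i$.

The arcs are disjoint, and they cut $\cR_+$ into pieces. Recall that $D_1,D_2,D_3$ lie on disjoint arcs of $O_0$. If $O_*$ is an oval, there are three pieces, and the piece between $\gamma_i$ and $\gamma_j$ has no pole of color $k$ on its boundary. If $O_*$ joins two poles of color $k$, the same holds for the piece between $\gamma_i$ and $\gamma_j$, while the piece bordered by $\gamma_i$ alone has no pole of color $j$. If $O_*$ joins poles of colors $j$ and $k$, then $\gamma_i$ separates $D_j$ from $D_k$.

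In each case, if $l$ is the color without poles, $u_l$ is subharmonic on the doubled piece and zero on its boundary. So it vanishes there. In the last case the colors $j$ and $k$ would share no edge, which is impossible.
\end{proof}

Suppose that our partition is split, $u=|h|$. If it has type III, choose the sign so that $h>0$ in the two sectors of color $j$. For small $t>0$ we color $\{h+t\ne0\}$ as follows. Away from $\Sigma$ the colors are unchanged. Near a point of $\Sigma$ other than the triple point, the color is determined by the sign of $h$, and we apply the same rule to $h+t$. Near the triple point, $\{h+t>0\}$ gets color $j$, and the two components of $\{h+t<0\}$ keep the colors $i$ and $k$. Then $|h+t|$ is admissible and has type I.

In the split type I case there are two curves $\gamma_i,\gamma_j$. On each component of their complement, the sign of $h$ determines the color. In particular $h(q_i)$ and $h(q_j)$ have opposite signs. Subtracting $\frac12(h(q_i)+h(q_j))$ from $h$ does not change its sign on $\gamma_i$ or $\gamma_j$. So the same rules color the new function, and we obtain a normalized partition.

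\subsection{Uniqueness}

Let $U,U'$ be normalized admissible partitions. The function $d=\dist(U,U')$ is bounded. Suppose $d(p)>0$. Choose a line through $U'(p)$ and $U(p)$, in this order, running from leg $j$ to leg $i$. Then
\[
d\ge v_i-v_i'\quad\text{and}\quad d\ge v_j'-v_j,
\]
with equality at $p$. Since $p\in\Omega_i$ or $p\in\Omega_j'$, one of $v_i,v_j'$ is harmonic near $p$. By \eqref{EL}, one of the two minorants is subharmonic near $p$. So $d$ is subharmonic, and therefore constant.

If $d>0$, that minorant is constant near $p$, and both of its terms are harmonic. Put $h=v_i$ or $h=-v_j$ near $p$, accordingly. In both cases $h$ is the coordinate of $U$ on a line oriented from $U'$ to $U$, so the local definitions agree. We get a function $h$ on $\cR$, harmonic off the poles, with $u=|h|$ and $u'=|h-d|$. Both partitions are then split, with the same $Q$ and $O_*$.

In the split case, the normalization says that the values of $h$ at the two zeros of $\partial h$ on $O_*$, counted with multiplicity, add up to zero. This cannot hold for both $h$ and $h-d$. So $d=0$, and Proposition \ref{propexist} is proved.

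\section{Global parametrix}\label{sec4}

\subsection{Twisted sections}

A \emph{twisted section} is a pair $\Phi^\pm$ of sections of $\cL$ on $\cR\setminus\Sigma$ with the following property. When an edge is crossed from $\Omega_i$ to $\Omega_{i+1}$,
\begin{equation}\label{twist}
(\Phi^+,\Phi^-)\quad\text{continues to}\quad(\Phi^-,-\Phi^+).
\end{equation}
On $\hR$ this means that $\Phi$ changes sign across one of the two lifts of each edge.

For a closed path on $\cR$, let $w$ be the number of color changes $i\to i+1$ minus the number of changes $i+1\to i$. The monodromy of \eqref{twist} along the path is a rotation by $w$ quarter turns. Around a real vertex $w=0$, by symmetry. Around a triple point of type II we have $w=\pm3$, so the monodromy around its preimage in $\hR$ is $-1$.

The sign changes therefore define a real line bundle $\cS$ on $\hR$, where at a ramification point with local coordinate $t$ we take $t^{-1/2}$ as generator. It has degree one in type II, and degree zero on each component otherwise.

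Let $D_i^\pm$ be the two lifts of $D_i$, and put
\begin{equation}\label{NN}
\cM_N=\cL\big((N-1)D_3+Nm_1D_1\big),\qquad
\cN_N=\cS\otimes\pi^*\cM_N\Big(-N\sum_im_iD_i^-\Big).
\end{equation}
By \eqref{gdef}, $e^{Ng}$ has unimodular multipliers and the divisor
\[
N\big(-m_1D_1^++m_2D_2^--D_3^++BD_3^-\big).
\]
So $\Phi$ is a section of $\cN_N$ if and only if $\Psi=e^{-Ng}\Phi$ is a section of the fixed bundle $\cS\otimes\pi^*\cL(-D_3)$, twisted by a flat unitary bundle. We always measure the size of $\Phi$ by that of $\Psi$, in fixed smooth metrics. The flat unitary bundles form a compact torus, so the $\cN_N$ and their limits form a compact family.

\subsection{A vanishing lemma}

By Section \ref{sec32} and the Riemann--Hurwitz formula, the genus $\hat\gen$ of a component of $\hR$ is $2\gen$ in type II, $2\gen-1$ if $O_*$ is an oval, and $\gen$ in the split case. In every case exactly $\hat\gen$ ovals of the component lie above the bounded ovals. We call these bounded as well.

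On a component, fix $x_0$ above $O_0$. Let $\mathcal T$ be the set of line bundles with divisor $x_1+\dots+x_{\hat\gen}-x_0$, where $x_k$ lies on the $k$th bounded oval. This is a compact set of real bundles of degree $\hat\gen-1$ that are odd on every bounded oval.

\begin{lemma}\label{lemvanish}
On each component of $\hR$ the following hold.
\begin{enumerate}
\item[\rm(a)] The bundles $\cN_N$, and hence their limits, belong to $\mathcal T$.
\item[\rm(b)] If $\cN\in\mathcal T$, then $H^0(\cN)=H^1(\cN)=0$.
\item[\rm(c)] Let $\cN\in\mathcal T$ and let $D$ be an effective divisor of degree $d\ge1$ above $O_0$. Then $H^0(\cN(D))\to\cN(D)|_D$ is bijective. The sections of $\cN(D)$ have no common zero off the bounded ovals, and none at all if $d\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lemeig}, $\cN_N$ has degree $\hat\gen-1$ on the component. A bounded oval other than $O_*$ is mapped into a line by $U$, so $w=0$ along it. On each of its lifts, $\cS$ is even and $\pi^*\cL$ is odd. If $O_*$ is an oval, its lift covers it twice, so $\pi^*\cL$ is even there. Also $w$ is odd along $O_*$, and going around twice gives the monodromy $-1$. So $\cS$ is odd there.

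The divisors in \eqref{NN} lie above $O_0$. Hence $\cN_N$ is odd on every bounded oval. By Riemann--Roch, $\cN_N(x_0)$ has a nonzero real section. It has $\hat\gen$ zeros, so exactly one on each bounded oval.

(b) A nonzero real section would have at least $\hat\gen$ zeros, which exceeds the degree. Real sections span $H^0$, so $H^0=0$. Then $H^1=0$ by Riemann--Roch.

(c) Bijectivity follows from (b), and it excludes common zeros on $D$. For a point $y$ of $D$, a nonzero real section of $\cN(y)$ vanishes only on the bounded ovals. This gives the first claim about common zeros.

Let $d\ge2$ and suppose that $x$ is a common zero on a bounded oval. Then $\cN(D-x)$ has $d$ independent real sections and is even on that oval. So it has a nonzero real section that vanishes at $d-2$ chosen points above $O_0$ and at one point of that oval. This section has at least $(d-2)+2+(\hat\gen-1)$ zeros. But the degree is $\hat\gen+d-2$.
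\end{proof}

\begin{definition}\label{defPhi}
$\Phi_N=e^{Ng}\Psi_N$ is the unique column of $r$ holomorphic sections of $\cN_N(D_3^+)$ such that $\Psi_N^+-e$, as a section of $\cL$, vanishes on the divisor $D_3$.
\end{definition}

This is well defined by Lemma \ref{lemvanish}. The entries of $e$ restrict to a basis of $\cL|_{D_3}$, by Lemma \ref{lemeig}. So the entries of $\Phi_N$ form a basis of $H^0(\cN_N(D_3^+))$. The same construction applies to the limit bundles and is continuous on the compact family.

By Lemma \ref{lemvanish}(b), the operator $\db:W^{1,4}\to L^4$ is invertible for every bundle of the family. By compactness,
\begin{equation}\label{dbar}
\|\db^{-1}\alpha\|_\infty\le M\|\alpha\|_\infty
\end{equation}
with $M$ independent of $N$. The kernel of $\db^{-1}$ is the Cauchy kernel $\mathcal C(x,y)$ of the bundle. It is holomorphic except for a simple pole on the diagonal, and it depends continuously on the bundle. It and $\Psi_N$ can be written with theta functions \cite{Fay73}.

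\section{Triples and local parametrices}\label{sec5}

\subsection{From twisted sections to the MVOP}

A \emph{triple} is $f=(f_1,f_2,f_3)$, where the $f_i$ are sections of $\cL$, or columns of sections, with $f_1+f_2+f_3=0$.

\begin{lemma}\label{lemtriple}
Let $f$ be a triple of columns of $r$ holomorphic sections of $\cM_N(D_3)$. Suppose that near $D_i$ the column $f_i$ is a section of $\cM_N(-Nm_iD_i)$, for each $i$, and that $e^{-Ng^+}f_1-e$ vanishes on $D_3$. Then $P_N(z)e=L^Nf_1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemeig} there are matrix polynomials $R_1,R_2,R_3$ with
\[
f_1=R_1e,\qquad\lambda^{Nm_1}f_2=z^{(1+C)N}R_2e,\qquad\lambda^{Nm_1}f_3=R_3e,
\]
and $\deg R_3\le Nm_1+N-1-Nm_3=CN-1$. Since $R_1W^{Nm_1}+z^{(1+C)N}R_2+R_3=0$, the coefficients of $z^{CN},\dots,z^{(1+C)N-1}$ in $R_1W^{Nm_1}$ vanish. This is \eqref{ortho} for $R_1$. The last assumption says that $R_1G^{-N}=I+\cO(1/z)$. So $L^NR_1$ is monic of degree $N$.
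\end{proof}

Given a function $s$ on $\cR\setminus\Sigma$, we associate with a twisted section $\Phi$ the triple $f=\Theta_s\Phi$ with
\begin{equation}\label{Theta}
f_i=\Phi^-,\qquad f_{i+1}=\Phi^+-s\Phi^-,\qquad f_{i-1}=-\Phi^+-(1-s)\Phi^-\qquad\text{in }\Omega_i.
\end{equation}
Near a point of $\Sigma$ that is not a triple point, only two colors $i,i+1$ occur. We require that $s=0$ in $\Omega_i$ and $s=1$ in $\Omega_{i+1}$ near every such point. Then \eqref{twist} says exactly that $f$ continues across $\Sigma$ there.

A partition of unity gives a smooth $s$ of this kind, with values in $[0,1]$, that is constant near each pole. Away from the triple points, $\Theta_s(e^{Ng}\Psi)$ is holomorphic if and only if
\begin{equation}\label{Ks}
\db\Psi=K_s\Psi,\qquad(K_s\Psi)^+=e^{N(g^--g^+)}\Psi^-\,\db s,\qquad(K_s\Psi)^-=0.
\end{equation}
Since $|e^{N(g^--g^+)}|=e^{-2Nu}$, the coefficient $K_s$ is exponentially small outside any neighborhood of the triple points.

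\subsection{The triple points}

\begin{lemma}\label{lemlocal}
On a disc around a triple point there is a holomorphic bundle map $\Theta^{\rm loc}$ from twisted sections to triples with the following property. In terms of $\Psi$, for suitable branches of $g$,
\begin{equation}\label{match}
\Theta_s^{-1}\Theta^{\rm loc}=I+\Delta_N,\qquad\Delta_N=\eps_NJ+\cO(\eps_N^2),
\end{equation}
uniformly on compact subsets of the punctured disc. Here $J$ is meromorphic and independent of $N$. The section $J\Psi_N$ has a pole above the triple point, and the same holds for every limit of the $\Psi_N$.
\end{lemma}

\begin{proof}
In the disc, let $s_0$ be the piecewise constant choice of $s$ that jumps only on the bisectors of those sectors whose two neighbors have different colors. Then $\Theta_s^{-1}\Theta_{s_0}$ is exponentially close to $I$ on compact subsets of the punctured disc. So we may replace $s$ by $s_0$. We trivialize $\cL$ on the disc.

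\emph{Type II.} On $\hR$ use $t=\zeta^{1/2}$ with $g=\frac12V+t^3$. Put $\xi=(3N/2)^{2/3}\zeta$ and $y_i(\xi)=\omega_i\Ai(\omega_i\xi)$, where $\omega_i$ is the cube root of unity that turns the sector of color $i$ to $|\arg\xi|<\pi/3$. Then $y_1+y_2+y_3=0$. So $e^{NV/2}y$ and $e^{NV/2}y'$ are holomorphic triples.

Their images under $\Theta_{s_0}^{-1}$ involve $\Ai$ and $\Ai'$ only in $|\arg|\le2\pi/3$. The leading terms of the asymptotic expansions satisfy \eqref{twist} and have no jump on the bisectors. By these expansions \cite[\S9.7]{DLMF}, the two images are constant multiples of
\[
e^{Ng}t^{-1/2}\Big(1+\frac5{72Nt^3}+\cO(N^{-2})\Big),\qquad e^{Ng}t^{1/2}\Big(1-\frac7{72Nt^3}+\cO(N^{-2})\Big).
\]
Every holomorphic twisted section is $e^{Ng}(\alpha_1(\zeta)t^{-1/2}+\alpha_2(\zeta)t^{1/2})$ with holomorphic $\alpha_1,\alpha_2$. Let $\Theta^{\rm loc}$ send $e^{Ng}t^{\mp1/2}$ to the corresponding multiples of the two triples. Then \eqref{match} holds with
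\[
J(\alpha_1t^{-1/2}+\alpha_2t^{1/2})=\frac{5\alpha_1t^{-1/2}-7\alpha_2t^{1/2}}{72t^3}.
\]
For $\Psi_N$ and its limits we have $\alpha_1(0)\ne0$, by Lemma \ref{lemvanish}(c). So there is a pole.

In types III and IV, $\hR$ has two discs above the triple point, and $\cS$ is trivial on them. A twisted section is then a pair of functions
\[
\Phi'=e^{N(V/2+\zeta^{\nu/2})}\Psi',\qquad\Phi''=e^{N(V/2-\zeta^{\nu/2})}\Psi''.
\]
Put $\xi=N^{2/\nu}\zeta=\zeta/\eps_N$. We find a piecewise holomorphic matrix $Z(\xi)=I+Z_1/\xi+\cO(\xi^{-2})$ whose columns, used as $(\Psi',\Psi'')^T$, are mapped by $\Theta_{s_0}$ to triples without jumps. Then $\Theta^{\rm loc}=\Theta_{s_0}Z$ satisfies \eqref{match} with $J=Z_1/\zeta$.

\emph{Type III.} The colors are $(i,j,k,j)$. Rotate $\zeta$ so that the real $\zeta$-axis bisects the sectors of color $j$. With a suitable choice of signs, \eqref{Theta} says that $\Phi''=f_j$, while $\Phi'=f_i$ in one half plane and $\Phi'=-f_k=f_i+f_j$ in the other. So $\Psi'$ has to jump by $\pm e^{-2\xi^2}\Psi''$, and we take
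\[
Z(\xi)=\begin{pmatrix}1&\displaystyle\pm\frac1{2\pi i}\int_{\mathbb R}\frac{e^{-2y^2}}{y-\xi}\,dy\\0&1\end{pmatrix}.
\]
Then $J\Psi$ has a pole if $\Psi''(0)\ne0$. A normalized partition of type III is not split. So $\hR$ is connected, and Lemma \ref{lemvanish}(c) applies with $d=r\ge2$.

\emph{Type IV.} Let the sectors with colors $(i,j,k,i,k,j)$ be centered at $\arg\zeta=0,\frac\pi3,\dots,\frac{5\pi}3$. With a suitable choice of signs, \eqref{Theta} says that
\[
(\Phi',\Phi'')=\begin{cases}(f_j,-f_i),&|\arg\zeta|<\pi/3,\\(f_j,f_k),&\pi/3<|\arg\zeta|<2\pi/3,\\(-f_i,f_k),&|\arg\zeta|>2\pi/3.\end{cases}
\]
On the rays $\arg\zeta=\frac\pi3,\frac{2\pi}3,\dots,2\pi$, crossed counterclockwise, the jumps are thus alternately lower and upper triangular, with Stokes multipliers $-1,1,0,-1,1,0$.

After transposition and a linear change of $\xi$, this is the RH problem, at $x=0$, of the Hastings--McLeod solution $q''=xq+2q^3$, $q\sim\Ai$ as $x\to+\infty$. By \cite[Section 2]{BDJ99} it is solvable. Moreover, up to a common nonzero factor, the off-diagonal entries of $Z_1$ have modulus $q(0)$, and the diagonal entries have modulus $\int_0^\infty q^2$.

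On $[0,\infty)$ the function $q$ is positive and decreasing, and $(q')^2=xq^2+q^4+\int_x^\infty q^2$. So $-q'>q^2$, and $q(0)>\int_0^\infty q^2$. Hence $Z_1$ is invertible, and $J\Psi$ has a pole unless $\Psi$ vanishes at both preimages of the triple point.

If $\hR$ is connected, Lemma \ref{lemvanish}(c) excludes this. In the split case the two preimages lie above $O_0$, one on each component. We then apply the lemma on a component that meets $D_3^+$.
\end{proof}

\section{Proof of Theorem \ref{thmmain}}\label{sec6}

\subsection{The $\db$-equation}

In types II--IV, let $\eta$ be a smooth cutoff function that is supported in small discs around the triple points and equals one near these points. Put $\Theta=(1-\eta)\Theta_s+\eta\Theta^{\rm loc}$. Since $\Theta^{\rm loc}$ is holomorphic, \eqref{Ks} gives $\db\Delta_N=K_s(I+\Delta_N)$. It follows that $\Theta(e^{Ng}\Psi)$ is holomorphic if $\db\Psi=K_N\Psi$, where $K_N=0$ near the triple points and elsewhere
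\begin{equation}\label{K}
K_N=(I+\eta\Delta_N)^{-1}\big((1-\eta)K_s-\Delta_N\db\eta\big)=-\eps_NJ\,\db\eta+\cO(\eps_N^2).
\end{equation}

In type I, Lemma \ref{lemcurves} provides a choice of $s$ with values $0$ and $1$ that jumps by $\pm1$ across each $\gamma_i$ and is locally constant elsewhere. We smooth it inside thin annuli around the $\gamma_i$ that avoid the poles and in which $u>3c/8$. We put $\Theta=\Theta_s$ and $K_N=K_s=\cO(e^{-3cN/4})$.

In all types $K_N$ vanishes near the poles, so $K_N\Psi_N$ is a bounded form with values in $\cN_N$. By \eqref{dbar}, for large $N$ the series
\[
\Psi=\sum_{n\ge0}(\db^{-1}K_N)^n\Psi_N
\]
converges, and it solves $\db\Psi=K_N\Psi$. The difference $e^{Ng}(\Psi-\Psi_N)$ is a section of $\cN_N$. By \eqref{NN}, \eqref{Theta} and Definition \ref{defPhi}, the triple $\Theta(e^{Ng}\Psi)$ satisfies the assumptions of Lemma \ref{lemtriple}. Therefore, on all of $\cR$,
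\begin{equation}\label{final}
P_N(z)e(p)=L^N\big[\Theta(e^{Ng}\Psi)\big]_1(p),\qquad\Psi=\Psi_N+\db^{-1}K_N\Psi_N+\cO(\|K_N\|_\infty^2).
\end{equation}

\subsection{The first correction}

We claim that, away from the discs or annuli,
\begin{equation}\label{first}
\Psi=\Psi_N+\eps_N\big(\Xi_N+o(1)\big),
\end{equation}
where $\Xi_N$ is a column of meromorphic sections on $\hR$ that ranges over a compact family, every member of which has a pole.

In types II--IV, take $\Xi_N=\eta J\Psi_N-\db^{-1}(J\Psi_N\,\db\eta)$. It is meromorphic, with the principal parts of $J\Psi_N$ above the triple points. The claim follows from \eqref{K}, \eqref{final} and Lemma \ref{lemlocal}.

In type I, \eqref{final} and Stokes' theorem give
\[
\Psi(x)-\Psi_N(x)=\sum_i\frac{\pm1}{2\pi i}\oint_{\gamma_i}\mathcal C(x,p^+)\,e^{N(g^-(p)-g^+(p))}\,\Psi_N(p^-)+\cO(e^{-3cN/2}).
\]
The analytic function $g^+-g^-$ has a nondegenerate critical point at $q_i$. Its real part $2u$ attains its unique minimum $c_i$ on $\gamma_i$ there. The saddle point method gives \eqref{first} with
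\[
\Xi_N(x)=\sum_{i:\,c_i=c}\alpha_i\,\mathcal C(x,q_i^+)\,\Psi_N(q_i^-),
\]
where, in local coordinates, $|\alpha_i|$ is positive and independent of $N$.

This has a pole at $q_i^+$ if $\Psi_N(q_i^-)\ne0$. If $\hR$ is connected, Lemma \ref{lemvanish}(c) gives this for every $i$. In the split case the sum has two terms, because the partition is normalized. The two points $q_i^-$ lie above $O_0$, on different components. At least one component meets $D_3^+$, and the lemma applies there. The same holds for the limit bundles, so the claim is proved.

\subsection{Conclusion}

We take the discs so small that they avoid the sets considered in (a), (b) or (c).

Part (c) follows from \eqref{Theta}, \eqref{final} and \eqref{first}, since $s=0$ in $\Omega_2$ and $s=1$ in $\Omega_3$ near the point in question.

Outside the discs, \eqref{GAdef}, \eqref{Theta} and \eqref{final} give
\begin{equation}\label{error}
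\cE_Ne=\begin{cases}(\Psi-\Psi_N)^-&\text{in }\Omega_1,\\ -(\Psi-\Psi_N)^+-(1-s)e^{N(g^--g^+)}\Psi^-&\text{in }\Omega_2,\\ (\Psi-\Psi_N)^+-se^{N(g^--g^+)}\Psi^-&\text{in }\Omega_3.\end{cases}
\end{equation}
The factors $1-s$ and $s$ here vanish near $\Sigma\setminus\Gamma$. So on compact subsets of $\cR\setminus\Gamma$ the terms containing them are exponentially small. All estimates hold for sections of $\cL(-D_3)$, which accounts for the factor $(1+|z|)^{-1}$. Lemma \ref{lemeig} now gives (a).

For small $\delta$, the set $z^{-1}(K_{2\delta})$ is a small neighborhood of $D_2$ and $D_3$, and on it $e^{-2Nu}=o(\eps_N)$. By \eqref{first} and \eqref{error},
\[
\cE_Ne=\pm\eps_N\big(\Xi_N^++o(1)\big)
\]
there. With Lemma \ref{lemeig} this gives the upper bound in (b).

Suppose that the lower bound fails. Then some limit $\Xi$ of the $\Xi_N$ vanishes near every point of $D_2^+$ and $D_3^+$. Each component of $\hR$ contains such a point. Indeed, in the split case take an edge between $\Omega_2$ and $\Omega_3$. The two adjacent components of $\{u>0\}$ contain poles, and a branch of $h$ on $\cR$ has opposite signs on them. So $\Xi$ vanishes identically, although it has a pole. This contradiction proves (b). \qed

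\section{Remaining proofs}\label{sec7}

We now assume \eqref{special}. The function $H$ is even, is invariant under conjugation, has period $\tau$, and satisfies $H(x+1)=-H(x)$. So it vanishes on $\Re x=\pm\frac12$ and is positive in between. On $\mathbb C/(2\mathbb Z+\tau\mathbb Z)$ the form $\partial H$ has two simple poles. Its two zeros are $\frac\tau2$ and $1+\frac\tau2$, because $H$ is even. It follows that $H_*$ decreases strictly on $[0,1]$, and that
\begin{equation}\label{Hineq}
H(iy)\ge H(\tfrac\tau2)\ge|H_*(x)|,\qquad x,y\in\mathbb R.
\end{equation}

\subsection{Proof of Theorem \ref{thmphase}}

On $\mathbb C/(2\mathbb Z+\tau\mathbb Z)$ consider
\begin{equation}\label{hspecial}
h(x)=\tfrac32\left[m_3H(x-\tfrac16)-m_1H(x-\tfrac12)+m_2H(x-\tfrac56)\right],
\end{equation}
so that $F(x)=h(x+\frac\tau2)$. The form $\partial h$ has six zeros, and $F(x+1)=-F(x)$. So the number of zeros of $F$ in $[0,1)$ is odd, and by Rolle's theorem it is at most three.

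Suppose that it is three. Then all critical points of $h$ lie on the upper boundary of the annulus $0\le\Im x\le\frac12\Im\tau$. The lower boundary carries six poles of alternating sign and six simple zeros of $h$. In the open annulus, $\{h=0\}$ consists of disjoint smooth curves, with six ends on each boundary.

A closed curve, or a curve with both ends on the upper boundary, would cut off a component of $\{h\ne0\}$ without a pole. By reflection and the maximum principle this is impossible. So there are six curves, and they cut the annulus into six regions with one pole each. Give each region the color of its pole and reflect. Then $|h|$ is an admissible partition that is not split. A zero of $F$ of multiplicity $k$ is a point with $\nu=2k$, so the type is as stated.

Conversely, suppose that the type is not II. No arc joins poles of equal color, so $O_*$ is the bounded oval. The continuation of $u$ is symmetric about both ovals and changes sign under $x\mapsto x+1$. Each of the three arcs of $O_0$ crosses $\Sigma$ once, so the signs at the poles alternate. Hence the continuation is \eqref{hspecial}, up to sign. In each of the types I, III and IV, $F$ then has more than one zero, counted with multiplicity.

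Let $B=C$. Then $h$ is odd under reflection in $\Re x=0$ and even under reflection in $\Re x=\frac12$. Moreover
\[
F(\tfrac12)=3\left[(1+B)H_*(\tfrac13)-BH_*(0)\right],\qquad F'(0)=3\left[(1+B)|H_*'(\tfrac16)|-B|H_*'(\tfrac12)|\right].
\]
There is a double zero if $F(\frac12)=0$, a triple zero if $F'(0)=0$, and there are three simple zeros exactly when $F'(0)F(\frac12)<0$.

For $B=1$ we also have $h(x+\frac13)=-h(x)$. So $h$ vanishes on the lines $\Re x\in\frac13\mathbb Z$, the type is I, and $\Omega_3,\Omega_1,\Omega_2$ are the three successive strips of width $\frac13$. Thus $F'(0)>0>F(\frac12)$ and $c=-2F(\frac12)$, which is \eqref{cspecial}. In particular $\frac12$ lies strictly between the two bounds in \eqref{window}, and the statement for general $B=C$ follows.

Both bounds are continuous in $\beta$. As $\beta\to0$ the bounded oval shrinks to a node and $\tau\to i\infty$. Then $H_*(x)/H_*(0)\to\cos\pi x$, together with its derivative, so both bounds tend to $\frac12$. They are therefore not constant, and each takes rational values in $(0,1)$. So all four types occur with rational $B=C$. \qed

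\subsection{Proof of Theorem \ref{thmseries}}\label{sec72}

Now $B=C=1$ and $\hR=\mathbb C/(2\mathbb Z+\tau\mathbb Z)$. The bundles $\cS$ and $\cL(-D_3)$ have degree zero, and we use flat metrics on them. Put $\vartheta_3(x)=\theta_3(\frac x2\mid\frac\tau2)$. A bundle in $\mathcal T$ has a meromorphic section $\vartheta_3(x+a)/\vartheta(x-x_0)$ with $a,x_0$ real. So by Lemma \ref{lemvanish}(a), in flat unit frames the sections $\Psi$ are functions on $\mathbb C$ with
\begin{equation}\label{mult}
\Psi(x+2)=-\Psi(x),\qquad\Psi(x+\tau)=\chi\Psi(x),\qquad|\chi|=1,
\end{equation}
where $\chi$ depends on $N$. Writing $\chi=-e^{\pi ia}$, the Cauchy kernel is
\[
\mathcal C(x,y)=\frac{\vartheta'(0)\,\vartheta_3(y-x+a)}{\vartheta_3(a)\,\vartheta(y-x)}\,dy.
\]

Let $s_0$ be the piecewise constant choice of $s$ that jumps on the midlines of the three strips $\Omega_i$. The lifts of the midlines are
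\[
\gamma^+=\{\Re x\in\tfrac16+\tfrac23\mathbb Z\},\qquad\gamma^-=\{\Re x\in\tfrac12+\tfrac23\mathbb Z\}.
\]
Given $\Phi$ on $\gamma^-$, we define $\cK\Phi$ as the section of $\cN_N$ that is holomorphic off $\gamma^+$ and for which $(\cK\Phi)^+$ has the same jumps as $s_0\Phi^-$. In terms of $\Psi$, it is the Cauchy integral over $\gamma^+$ of $\pm e^{N(g^--g^+)}\Psi^-$. We show that, in these terms,
\begin{equation}\label{norm}
\|\cK\|_{L^2(\gamma^-)\to L^2(\gamma^-)}\le e^{-cN}.
\end{equation}

By symmetry, a critical point of $u$ along a midline is a critical point of $h$, so it lies on the bounded oval. Hence $2u\ge c$ on the midlines, and $|e^{N(g^--g^+)}|\le e^{-cN}$. It remains to show that the map from jumps on $\gamma^+$ to values on $\gamma^-$ has norm at most one.

Let $\xi\in\mathbb R$ with $e^{\xi\tau}=\chi$, and let $\omega^3=-1$. Consider the function that equals
\[
\omega^ke^{\xi(x-1/2-2k/3)}\qquad\text{for }\big|\Re x-\tfrac12-\tfrac{2k}3\big|<\tfrac13,\quad k\in\mathbb Z.
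\]
It satisfies \eqref{mult} and has modulus one on $\gamma^-$. Its jump on $\gamma^+$ has modulus
\[
|e^{\xi/3}-\omega e^{-\xi/3}|=\big(2\cosh\tfrac{2\xi}3-2\Re\omega\big)^{1/2}\ge1,
\]
because $\Re\omega\le\frac12$. As $\xi$ and $\omega$ vary, the restrictions form an orthogonal basis of $L^2(\gamma^-)$, and the jumps form an orthogonal basis of $L^2(\gamma^+)$. This proves \eqref{norm}.

So the series converges in $L^2(\gamma^-)$ for every $N\ge1$. The Cauchy kernel is bounded away from the diagonal, uniformly in $a$, which gives the pointwise bound on the terms. The sum is analytic near $\gamma^-$ and satisfies $\Phi=\Phi_N+\cK\Phi$. Hence $\Theta_{s_0}\Phi$ has no jumps, and it satisfies the assumptions of Lemma \ref{lemtriple}. By \eqref{Theta}, its first component is the one listed in the theorem. \qed

\subsection{Proof of Theorem \ref{thmrings}}

\emph{The zeros lie in the unit disc.} By \eqref{special}, $W$ has diagonal entries $z+1$. Write its entries as $w_{jk}$ above the diagonal and $w_{jk}z$ below it, with $w_{jk}>0$. Comparing coefficients in \eqref{special} gives $w_{12}w_{23}w_{31}=w_{21}w_{32}w_{13}$. So after conjugation by a positive diagonal matrix, $W(z)=W_0+zW_0^T$.

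Then $z^{-1/2}W(z)$ is Hermitian on $\mathbb T$, and $z^{-N}W(z)^{2N}$ is positive definite on $\mathbb T\setminus\{-1\}$. This weight defines a scalar product on row vectors of polynomials. By \eqref{ortho}, the rows of $P_N$ are orthogonal to all rows of lower degree. Suppose $yP_N(z_0)=0$ with $y\ne0$, and write $yP_N=(z-z_0)R$. Then $\|R\|^2=\|zR\|^2=\|yP_N\|^2+|z_0|^2\|R\|^2$. So $|z_0|<1$.

\emph{A determinant formula.} There are real numbers $a_N$ such that
\begin{equation}\label{frob}
\det\big(\Psi_N(x_1),\Psi_N(x_2),\Psi_N(x_3)\big)=M_N\,\vartheta_3(x_1+x_2+x_3+a_N)\,\frac{\prod_{j<k}\vartheta(x_j-x_k)}{\prod_k\vartheta(x_k-\frac16)^3}.
\end{equation}
This is the classical Frobenius argument. The determinant divided by the fraction is entire in each variable. By \eqref{mult} it has the multipliers of the factor $\vartheta_3$, for a real $a_N$, and these multipliers determine it up to a constant. By compactness, $|M_N|$ is bounded away from $0$ and $\infty$.

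If $x_1,x_2,x_3$ lie above the same $z$, Abel's theorem gives $x_1+x_2+x_3\equiv\frac12$ modulo $\mathbb Z+\tau\mathbb Z$. The factor $\vartheta_3$ in \eqref{frob} is then nonzero. So no nontrivial combination of the entries of $\Psi_N$ vanishes on the divisor formed by the three points, also when some of them coincide. By Lemma \ref{lemeig}, $A_N(z)$ and its limits are invertible for all $z\notin\mathbb T$. By Theorem \ref{thmmain}(a), all zeros of $\det P_N$ lie in any given annulus around $\mathbb T$ once $N$ is large.

\emph{The determinant near $\mathbb T$.} Near $\mathbb T$ the three points $x_j(z)$ are distinct and locally analytic. We choose $x_1,x_2$ near the imaginary axis and $x_3=\frac12-x_1-x_2$. By Theorem \ref{thmmain}(c), the main term of $L^{-N}P_Ne$ at $x_j$, $j=1,2$, is
\[
e^{Ng(x_j)}\Psi_N(x_j)+\upsilon_je^{Ng(x_j+1)}\Psi_N(x_j+1),
\]
with a unimodular constant $\upsilon_j$. By \eqref{final}, the main term at $x_3$ is $e^{Ng(x_3)}\Psi_N(x_3)$, up to such a constant. The relative errors are $\cO(e^{-cN/2})$.

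We expand the determinant with \eqref{frob}, using $\vartheta(x-1)=-\vartheta(x+1)$ and $\vartheta_3(x+2)=\vartheta_3(x)$. Up to an analytic factor without zeros, $\det P_N$ equals
\begin{equation}\label{FN}
F_N=1+\kappa(X_1+X_2)+X_1X_2+\cO\big(e^{-cN/2}(1+|X_1|)(1+|X_2|)\big).
\end{equation}
Here
\[
X_j=\upsilon_j'\,e^{N(g(x_j+1)-g(x_j))}\,\frac{\vartheta(x_j-x_3+1)}{\vartheta(x_j-x_3)}\,\frac{\vartheta(x_j-\frac16)^3}{\vartheta(x_j+\frac56)^3},
\]
\[
\kappa=\mp i\,\frac{\vartheta(x_1-x_2+1)}{\vartheta(x_1-x_2)}\,\frac{\vartheta_3(a_N+\frac32)}{\vartheta_3(a_N+\frac12)},
\]
with $\upsilon_1'=\pm i\upsilon_1$ and $\upsilon_2'=\mp i\upsilon_2$. The function $\kappa$ is analytic and bounded uniformly in $N$. On $\mathbb T$ the difference $x_1-x_2$ is imaginary, so $\kappa$ is real. We choose the sign that makes it positive. For real $x$ we have $H_*(x)=\log(\vartheta_3(x)/\vartheta_3(x+1))$. So \eqref{Hineq} gives
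\begin{equation}\label{kappa}
\log\kappa=H(x_1-x_2)-H_*(a_N+\tfrac12)\ge0\qquad\text{on }\mathbb T.
\end{equation}

Next, $\log|X_j|=-2Nh(x_j)+H(x_j-x_3)-3H(x_j-\frac16)$, and $H(x_j-x_3)=0$ on $\mathbb T$. For $z=e^{i\theta-t/N}$ in a thin annulus around $\mathbb T$, \eqref{tj} therefore gives
\begin{equation}\label{Xj}
\log|X_j|=\rho_j(\theta)\big(t-t_j(\theta)\big)+\cO\big((1+t^2)/N\big).
\end{equation}
Take the annulus thin and $t_0$ large. Then $F_N$ is close to $1$ for $t\le-t_0$, and $F_N/(X_1X_2)$ is close to $1$ for $t\ge t_0$. This completes the proof of (a).

\emph{The functions $t_1$ and $t_2$ differ.} Both extend analytically to a neighborhood of $[-\pi,\pi]$, so it is enough to exclude $t_1\equiv t_2$. On the imaginary axis $2H(x-\frac16)=\log S(x)$, where
\[
S(x)=\frac{\vartheta(\frac56+x)\,\vartheta(\frac56-x)}{\vartheta(\frac16+x)\,\vartheta(\frac16-x)}.
\]
Also $\rho_j=\rho(x_j)$ for the meromorphic function $\rho=4\partial h/d\log z$. Both $S$ and $\rho$ have period $\tau$. If $t_1\equiv t_2$, then
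\[
\rho(x_2)\log S(x_1)=\rho(x_1)\log S(x_2).
\]
Continue this identity along a non-real ray to $z=\infty$. There $x_1$ and $x_2$ tend, modulo $\tau$, to the simple pole $\frac16$ of $S$. Three turns around infinity add the same number $\pm2\pi i$ to both logarithms. Hence $\rho(x_1)=\rho(x_2)$, and then $S(x_1)=S(x_2)$. But $S$ is injective near a simple pole, and $x_1\ne x_2$. This is a contradiction.

\emph{The gap.} Say $t_1<t_2$ on $J$. In the gap, \eqref{Xj} gives $|X_1|^{-1},|X_2|\le1-\epsilon'$ for some $\epsilon'>0$. Replacing $\kappa(z)$ by $\kappa=\kappa(e^{i\theta})$ changes \eqref{FN} by $\cO(1/N)$, so
\begin{equation}\label{factor}
F_N=X_1(\kappa+X_2)\left(1+\frac1{X_1}\,\frac{1+\kappa X_2}{\kappa+X_2}\right)+o(1).
\end{equation}
By \eqref{kappa},
\[
|\kappa+X_2|^2-|1+\kappa X_2|^2=(\kappa^2-1)(1-|X_2|^2)\ge0.
\]
So both factors in parentheses in \eqref{factor} have real part at least $\epsilon'$. This proves (b). It also shows that $\arg(F_N/X_1)$ is bounded in the gap.

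\emph{Counting.} Apply the argument principle to $F_N$ in the region $\theta\in J$, $-t_0\le t\le\frac12(t_1+t_2)$. The outer arc contributes $\cO(1)$. On the inner arc the change of argument is that of $X_1$, up to $\cO(1)$. By the Cauchy--Riemann equations it is $N\int_J\rho_1\,d\theta+\cO(1)$.

Each radial side has length $\cO(1/N)$. The function $F_N$ is close to $1$ at its outer end, and it is bounded on any disc of radius $\cO(1/N)$ around that end. Jensen's formula bounds the number of zeros of $F_N$ near the side. Applied to the analytic extension of $\Re F_N$ from the side, it also bounds the number of zeros of $\Re F_N$ on the side. So the radial sides, moved slightly if they contain a zero, contribute $\cO(1)$.

This proves (c) for $j=1$. For $j=2$ we argue in the same way with $F_N/(X_1X_2)$ in the region $\frac12(t_1+t_2)\le t\le t_0$. \qed

\end{document}
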